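\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

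\begin{document}

\title[Gamma stability without expectation]{Gamma stability without expectation in free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product of $\sigma$-finite von Neumann algebras with $M_2\neq\C$. We study the position of $M_1$ among all the subalgebras of $M$, without assuming that any of them is the range of a conditional expectation. We show that Gamma absorption and relative amenable absorption hold above a subalgebra $A\subset M_1$ exactly when the inclusion $A\subset M_1$ is nowhere split. In particular, a diffuse amenable $M_1$ is maximal amenable among all the subalgebras of $M$. The corresponding statement for property Gamma is false, and we determine when it fails. If $M_1$ has separable predual and property Gamma, then it is maximal for this property if and only if $\varphi$ is a trace or $M_1$ has no amenable direct summand.
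\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A von Neumann subalgebra $Q\subset M$ is \emph{with expectation} if it is the range of a faithful normal conditional expectation on $M$. This is automatic when $M$ is finite, and it is a strong restriction when $M$ is of type III. Fix a non-principal ultrafilter $\omega$ on $\N$. As in \cite{Ho14}, we say that $Q$ has \emph{property Gamma} if $Q'\cap Q^\omega$ is diffuse.

Popa proved in \cite{Po83} that the generator masa of a free group factor is maximal amenable, and even maximal for property Gamma. Houdayer \cite[Theorem A]{Ho14} extended this to free products $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ in which $M_1^{\varphi_1}$ is diffuse. He showed that $M_1\subset M$ is \emph{Gamma stable}: if $M_1\subset Q\subset M$ and $Q'\cap M^\omega$ is diffuse, then $Q=M_1$. Houdayer and Ueda \cite{HU16} removed the assumption on the centralizer. They also proved Gamma absorption: if $Q$ has separable predual, $Q$ and $Q\cap M_1$ are with expectation, and $Q\cap M_1$ and $Q'\cap M^\omega$ are diffuse, then $Q\subset M_1$. Boutonnet and Houdayer \cite{BH18} proved absorption of relatively amenable subalgebras in amalgamated free products, again when $Q$ and $Q\cap M_1$ are with expectation. For further results in the tracial case, see \cite{Oz15,HJNS21,HI24,JKE24}.

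When $Q$ is not with expectation, $Q^\omega$ need not be a subalgebra of $M^\omega$. Gamma stability then gives no information on an intermediate subalgebra which is amenable or has property Gamma. For this reason, the results above only make $M_1$ maximal among the subalgebras with expectation. In this paper we determine what remains true for arbitrary subalgebras.

Without expectations, diffuseness is no longer the right measure of size. We call an inclusion $A\subset N$ \emph{split} if the $A$-$N$-bimodule $\rL^2(N)$ embeds into a multiple of the coarse bimodule $\rL^2(A)\otimes\rL^2(N)$, and \emph{nowhere split} if none of its nonzero subbimodules does. The first notion is often called quasi-split and goes back to \cite{DL83}. An inclusion with expectation is nowhere split if and only if $A$ is diffuse. If $N$ has no type I summand, every masa and every irreducible subfactor of $N$ is nowhere split, with or without expectation (Proposition \ref{split}).

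Write $\langle M,Q\rangle=(JQJ)'\subset\B(\rL^2(M))$. We say that $Q$ is \emph{amenable relative to $M_1$ inside $M$} if there is a completely positive map $\langle M,M_1\rangle\to\langle M,Q\rangle$ which is the identity on $M$ (compare \cite{AD95}). This holds whenever $Q$ is amenable, because $\langle M,Q\rangle$ is then injective.

In all the statements below, $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ is a free product of $\sigma$-finite von Neumann algebras with faithful normal states, and $M_2\neq\C$.

\begin{letterthm}\label{thmA}
For any von Neumann subalgebra $A\subset M_1$, the following are equivalent.
\begin{enumerate}
\item[(i)] The inclusion $A\subset M_1$ is nowhere split.
\item[(ii)] $A'\cap M\subset M_1$.
\item[(iii)] Every von Neumann algebra $A\subset Q\subset M$ which is amenable relative to $M_1$ inside $M$ is contained in $M_1$.
\item[(iv)] For every von Neumann algebra $A\subset Q\subset M$, there is a projection $z\in M_1\cap\cZ(Q'\cap M^\omega)$ such that
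\begin{itemize}
\item $Qz\subset zM_1z$,
\item $Qz^\perp$ has no amenable direct summand, and
\item $(Q'\cap M^\omega)z^\perp=(Q'\cap M_1)z^\perp$, and this algebra is split in $z^\perp M_1z^\perp$.
\end{itemize}
\end{enumerate}
\end{letterthm}

For subalgebras with expectation, (i)$\Rightarrow$(ii), (i)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are essentially due to \cite{Ue11}, \cite{BH18} and \cite{HU16} respectively. Theorem \ref{thmA} removes the expectations on both $A$ and $Q$, and shows that the remaining hypothesis cannot be weakened.

\begin{lettercor}\label{corB}
\begin{enumerate}
\item Let $Q\subset M$ be any von Neumann subalgebra such that $Q\cap M_1\subset M_1$ is nowhere split. If $Q$ is amenable, or if $Q'\cap M^\omega\subset M^\omega$ is nowhere split, then $Q\subset M_1$.
\item Assume that $M_1$ is diffuse, and let $M_1\subset Q\subset M$ be any intermediate von Neumann algebra. There are projections $z_n\in\cZ(Q)\subset\cZ(M_1)$, $n\geq0$, with sum $1$, such that $Qz_0=M_1z_0$ and, for each $n\geq1$ with $z_n\neq0$, $Qz_n$ is a nonamenable factor with $(Qz_n)'\cap(z_nMz_n)^\omega=\C z_n$.
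\end{enumerate}
In particular, if $M_1$ is diffuse and amenable, it is maximal amenable among all the von Neumann subalgebras of $M$.
\end{lettercor}

Item (1) contains \cite[Theorem A]{HU16}, and item (2) contains \cite[Theorem A]{Ho14}. In (1), ``nowhere split'' cannot be replaced by ``diffuse'' (Remark \ref{example}).

When $Q$ is with expectation, the factors $Qz_n$ in (2) are full \cite[Corollary B]{Ho14}. It is natural to hope that this also survives, so that $M_1$ would be maximal for property Gamma as soon as it has that property. Our second theorem shows that this fails for every diffuse amenable $M_1$ with separable predual in every nontracial free product. Recall that a factor $Q$ is \emph{McDuff} if $Q\cong Q\ovt R$, where $R$ is the hyperfinite $\mathrm{II}_1$ factor. Such a factor has property Gamma.

\begin{letterthm}\label{thmC}
Assume that $M_1$ is diffuse and amenable, with separable predual, and that $\varphi$ is not a trace. Then there is a McDuff factor $Q$ with $M_1\subsetneq Q\subset M$.
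\end{letterthm}

By Corollary \ref{corB}, this factor is nonamenable and satisfies $Q'\cap M^\omega=\C$. Amenable summands of $M_1$ are the only source of such examples.

\begin{lettercor}\label{corD}
Assume that $M_1$ is diffuse with separable predual. The following are equivalent.
\begin{enumerate}
\item Either $\varphi$ is a trace or $M_1$ has no amenable direct summand.
\item For every $M_1\subset Q\subset M$, the factors $Qz_n$, $n\geq1$, of Corollary \ref{corB} are full.
\end{enumerate}
If $M_1$ has property Gamma, they are also equivalent to:
\begin{enumerate}
\item[(3)] $M_1$ is maximal among all the von Neumann subalgebras of $M$ with property Gamma.
\end{enumerate}
\end{lettercor}

The proof of Theorem \ref{thmA} is based on the projection $P$ onto the words beginning with a letter from $M_2$. We take this projection, and the idea of applying non-normal completely positive maps to it, from \cite{BH18}, which builds on \cite{BC15}. The maps used there take values in $Q$ and must be normal on $M$, which requires an expectation. We use instead $M$-bimodular maps with values in $\langle M,A\rangle$. They are all determined on $P$ (Theorem \ref{key}), and this one fact handles both amenability and central sequences.

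For Theorem \ref{thmC}, we use that a type III algebra contains a copy of itself, close to the original, which commutes with an almost centralizing matrix algebra. A similar idea underlies the density results of Haagerup and Winsl\o w \cite{HW00}. We apply it repeatedly while keeping $M_1$ fixed. This requires a type III factor which is free from $M_1$ with respect to a prescribed state (Theorem \ref{partner}).

Section \ref{preliminaries} contains the preliminaries, and Sections \ref{rigidity} and \ref{free} contain the two key results. The main results are proved in Section \ref{proofs}.

\section{Preliminaries}\label{preliminaries}

Subalgebras are unital unless they are given as corners. For a faithful normal state $\psi$, we write $\xi_\psi$ for its canonical vector, $\|x\|_\psi=\psi(x^*x)^{1/2}$ and $\|x\|_\psi^\sharp=\psi(x^*x+xx^*)^{1/2}$. A masa of a diffuse algebra is diffuse. Hence a diffuse algebra contains, for each such $\psi$, a unitary $u$ with $\psi(u^k)=0$ for all $k\neq0$.

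\subsection*{Split inclusions}

Let $A\subset N$ be an inclusion and $\pi:A\to\B(\ell^2(I))$ a normal representation. A bounded $A$-$N$-bimodular map $W:\rL^2(N)\to\ell^2(I)\otimes\rL^2(N)$ is the same thing as a bounded column $W=(w_i)_{i\in I}$ with entries in $N$ such that
\[(\pi(a)\otimes1)W=Wa\qquad(a\in A).\]
We call it an \emph{$A$-column}. By polar decomposition, $A\subset N$ is nowhere split if and only if all $A$-columns are zero.

\begin{prop}\label{split}
\begin{enumerate}
\item If $A\subset N$ is with expectation, it is nowhere split if and only if $A$ is diffuse. If it is split and with expectation, then $A$ is atomic.
\item If $N$ has no type $\mathrm I$ summand and $A'\cap N$ is of type $\mathrm I$, then $A\subset N$ is nowhere split.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A$ be diffuse. By \cite[Proposition 2.2]{Ho14}, there are a faithful normal state $\psi$ on $N$ and a unitary $u\in A\cap N^\psi$ with $u^k\to0$ weakly. If $W$ is an $A$-column, then $W\xi_\psi$ is fixed by the unitary $\pi(u)\otimes JuJ$, whose powers tend to $0$ weakly. So $W\xi_\psi=0$ and $W=0$. Conversely, if $A$ has a type I factor summand with matrix units $(e_{ij})$, then $(e_{1i})_i$ is a nonzero $A$-column. The last assertion follows by applying the first one to $Ap\subset pNp$, where $Ap$ is the diffuse part of $A$.

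(2) Otherwise there is a nonzero $A$-column $W$ which is a partial isometry. Then $\Ad(W)$ is an isomorphism from a nonzero corner of $A'\cap N$ onto a corner of $\pi(A)'\ovt N$. The latter algebra has no type I summand, a contradiction.
\end{proof}

\subsection*{Free products}

We write $M_i^\circ=\ker\varphi_i$ and $\Omega=\xi_\varphi$. Let $E:M\to M_1$ be the $\varphi$-preserving expectation and $e$ the projection onto $\rL^2(M_1)$. Let $\cK$ be the closed span of the vectors $w\Omega$, where $w$ is a reduced word whose first letter is in $M_2^\circ$, and let $P$ be the projection onto $\cK$. The following facts can be read off from the Fock space description of $\rL^2(M)$ \cite{VDN92}.
\begin{itemize}
\item[(F1)] The map $a\Omega\otimes\eta\mapsto a\eta$ identifies $\rL^2(M_1)\otimes\cK$ with $\rL^2(M)\ominus\rL^2(M_1)$. This $M_1$-bimodule is a multiple of the coarse one.
\item[(F2)] Let $w$ be a reduced word whose last letter is in $M_2^\circ$. Then $w\cK^\perp\subset\cK$ if its first letter is in $M_2^\circ$, and $w\cK^\perp\subset\cK^\perp$ otherwise.
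\item[(F3)] $P$ commutes with $JM_1J$, and the projection onto $\C\Omega\oplus\cK$ commutes with $JM_2J$.
\end{itemize}

\begin{lem}\label{commutant}
If $y\in M$ and $JyJ$ commutes with $P$, then $y\in M_1$.
\end{lem}

\begin{proof}
The operators $JyJ$ and $Jy^*J$ preserve $a\cK$ for every $a\in M_1$. By (F1), they commute with $e$. Hence $Jy\Omega=JyJ\Omega\in\rL^2(M_1)$.
\end{proof}

We will use Ueda's theorem \cite[Theorem 3.4]{Ue11}: a free product of a diffuse algebra with an algebra different from $\C$ is a factor, and it is of type III unless both states are traces. We also need the usual ping-pong argument.

\begin{lem}\label{pingpong}
Let $\mathcal A_1,\mathcal A_2\subset\B(\cH)$ be unital $\ast$-algebras, $\xi$ a unit vector, $\cR\perp\xi$ a closed subspace and $\cX=\C\xi\oplus\cR$. Call $x$ centered if $\langle x\xi,\xi\rangle=0$. If the centered elements of $\mathcal A_1$ map $\cX$ into $\cX^\perp$, and those of $\mathcal A_2$ map $\cR^\perp$ into $\cR$, then $\mathcal A_1''$ and $\mathcal A_2''$ are free for the vector state of $\xi$.
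\end{lem}

\begin{proof}
We have $\xi\in\cX\cap\cR^\perp$, $\cX^\perp\subset\cR^\perp$ and $\cR\subset\cX$. So an alternating product of centered elements sends $\xi$ into $\cX^\perp$ or into $\cR$, and both are orthogonal to $\xi$. Freeness passes to the bicommutants by Kaplansky's theorem.
\end{proof}

\subsection*{Ultraproducts}

We denote by $M^\omega$ the Ocneanu ultrapower and by $E_M:M^\omega\to M$ the faithful normal expectation $(x_n)^\omega\mapsto\lim_{n\to\omega}x_n$ (weak limit). If $N\subset M$ is with expectation, then $N^\omega\subset M^\omega$ and the expectation lifts term by term; see \cite[Section 2]{Ho14}. A bounded sequence $(x_n)$ in $Q$ is \emph{centralizing} if $\|x_n\phi-\phi x_n\|\to0$ for all $\phi\in Q_*$. By \cite[Theorem 2.2.1]{Co75}, a factor with separable predual is McDuff as soon as its asymptotic centralizer $Q_\omega$ is noncommutative.

\subsection*{Amenable von Neumann algebras}

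We need the following consequence of the classification of amenable factors.

\begin{prop}\label{filtration}
Let $N$ be amenable with separable predual. There are a faithful normal state $\psi$ on $N$ and an increasing sequence of atomic subalgebras $F_n\subset N$, with weakly dense union, each of which is the range of a $\psi$-preserving expectation.
\end{prop}

\begin{proof}
Every amenable factor with separable predual has a Cartan subalgebra, by the classification \cite{Co76,Ha87}. This passes to $N$ by disintegration. Indeed, a Cartan subalgebra of a fibre is encoded by a faithful normal state and a generating sequence of unitaries $(v_k)_{k\geq0}$, where $v_0$ is in the centralizer and generates a masa normalized by all the $v_k$. These conditions are Borel, so a measurable choice exists. By \cite{FM77,CFW81}, we can thus write $N=\rL(\cR)$ for a nonsingular equivalence relation $\cR=\bigcup_n\cR_n$ on a standard probability space $(Y,\mu)$. Here the $\cR_n$ are increasing, have finite classes, and $\cR_0$ is the diagonal. Fix a Borel linear order on $Y$, and let $m_n(y)$ be the least point of the $\cR_n$-class of $y$.

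We first make the Radon--Nikodym cocycle rational. Multiplying the measure by $f$ changes its cocycle $\delta(y,y')$ into $f(y)\delta(y,y')f(y')^{-1}$. Suppose that the cocycle $\delta$ of $f_1\cdots f_{n-1}\mu$ is rational on $\cR_{n-1}$. Choose an $\cR_{n-1}$-invariant Borel function $f_n>0$ such that $|\log f_n|\leq2^{-n}$, $f_n(y)\delta(m_{n-1}(y),m_n(y))$ is rational, and $f_n(y)=1$ if $m_{n-1}(y)=m_n(y)$. The new cocycle is rational on $\cR_n$ and unchanged on $\cR_{n-1}$. After replacing $\mu$ by the normalization of $(\prod_nf_n)\mu$, we may assume that $\delta$ is rational on $\cR$. Let $\psi$ be the state given by $\mu$.

Let $(Y_k)$ be a sequence of Borel sets which separates points. If $y_1<\dots<y_r$ is the $\cR_n$-class of $y$, the \emph{$n$-name} of $y$ is the list formed by $r$, the numbers $\delta(y_i,y_j)$, the sets $\{(i,j):(y_i,y_j)\in\cR_k\}$ and $\{i:y_i\in Y_k\}$ for $k\leq n$, and finally the rank of $y$ in its class. There are countably many $n$-names. Two names which differ at most in the last entry define a partial bijection with graph in $\cR_n$, on which $\delta$ is constant. The corresponding partial isometries are eigenoperators for $\sigma^\psi$, and they are matrix units of an atomic algebra $F_n$. Takesaki's theorem \cite[Theorem IX.4.2]{Ta03} gives the expectation onto $F_n$. The $n$-name of $y$ determines the $(n-1)$-names of all the $y_i$, so $F_{n-1}\subset F_n$. Finally, the $F_n$ generate $\rL^\infty(Y)$, and $F_n\vee\rL^\infty(Y)=\rL(\cR_n)$.
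\end{proof}

\section{Rigidity of bimodular completely positive maps}\label{rigidity}

In this section, $A\subset M_1$ is a nowhere split subalgebra. Note that $P\in\langle M,M_1\rangle\subset\langle M,A\rangle$ by (F3).

\begin{thm}\label{key}
Every $M$-bimodular completely positive map $\Psi:\langle M,M_1\rangle\to\langle M,A\rangle$ satisfies $\Psi(P)=\Psi(1)P$.
\end{thm}

\begin{proof}
Regard $d=e\Psi(P)e$ as a positive operator on $\rL^2(M_1)$. It commutes with $JAJ$. Let $a_1,\dots,a_n\in M_1$ be such that the vectors $a_i\Omega$ are orthonormal. By (F1), we have $\sum_ia_iPa_i^*\leq1$, and so $\sum_ia_ida_i^*\leq\|\Psi\|$. Therefore
\[V(a\Omega\otimes\zeta)=ad^{1/2}\zeta\qquad(a\in M_1,\ \zeta\in\rL^2(M_1))\]
defines a bounded operator $V:\rL^2(M_1)\otimes\rL^2(M_1)\to\rL^2(M_1)$. It satisfies $V(a\otimes1)=aV$ for $a\in M_1$ and $V(1\otimes JbJ)=JbJV$ for $b\in A$. Up to the flip, $(J\otimes J)V^*J$ is thus an $A$-column. Hence $V=0$ and $d=0$. The Cauchy--Schwarz inequality now gives
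\begin{equation}\label{vanish}
\Psi(TP)e=0\qquad(T\in\langle M,M_1\rangle).
\end{equation}

Let $w$ be either $1$ or a reduced word whose last letter is in $M_2^\circ$. Put $\epsilon=1$ if $w$ begins with a letter from $M_2^\circ$, and $\epsilon=0$ otherwise. By (F2), we have $(P-\epsilon)w=(P-\epsilon)wP$. Since $Pe=0$, this gives $Pwe=\epsilon we$. Together with \eqref{vanish}, it also gives
\[(\Psi(P)-\epsilon\Psi(1))we=\Psi((P-\epsilon)w)e=0.\]
So $\Psi(P)$ and $\Psi(1)P$ agree on all the subspaces $w\rL^2(M_1)$, and these span a dense subspace of $\rL^2(M)$.
\end{proof}

\begin{prop}\label{consequences}
We have $A'\cap M\subset M_1$. Moreover, let $A\subset Q\subset M$ and let $\Psi$ be as in Theorem \ref{key}. If $\Psi(P)\in\langle M,Q\rangle$ and $\Psi(1)=JhJ$ with $h\in Q'\cap M$, then $Qh\subset M_1$.
\end{prop}

\begin{proof}
Let $w$ be a unitary in $A'\cap M$. Theorem \ref{key}, applied to $\Ad(JwJ)$, shows that $JwJ$ commutes with $P$. So $w\in M_1$ by Lemma \ref{commutant}. In the second assertion we therefore have $h\in M_1$, and $JhJ$ commutes with $P$. For $y\in Q$, we get
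\[JyhJ\,P=JyJ\,\Psi(P)=\Psi(P)\,JyJ=P\,JhyJ=P\,JyhJ.\]
Thus $yh\in M_1$, again by Lemma \ref{commutant}.
\end{proof}

Central sequences provide maps to which this proposition applies.

\begin{prop}\label{central}
Let $A\subset Q\subset M$ and let $x\in Q'\cap M^\omega$ satisfy $E_M(x)=0$. Then $Q\,E_M(x^*x)\subset M_1$.
\end{prop}

\begin{proof}
Write $x=(x_n)^\omega$ and define, as a weak limit,
\[\Psi(T)=\lim_{n\to\omega}Jx_n^*J\,T\,Jx_nJ\qquad(T\in\B(\rL^2(M))).\]
This map is completely positive and $M$-bimodular. It is $JQJ$-bimodular because $x$ commutes with $Q$. In particular, it maps $\langle M,M_1\rangle$ into $\langle M,A\rangle$. It vanishes on finite rank operators because $x_n\to0$ weakly. Finally, we have $\Psi(JbJ)=JE_M(x^*bx)J$ for $b\in M$. So $\Psi$ is normal on $JMJ$, and $\Psi(1)=JhJ$ with $h=E_M(x^*x)\in Q'\cap M$.

By (F3), the commutator $[JyJ,P]$ has finite rank for $y\in M_1\cup M_2$, and hence for all $y$ in the $\ast$-algebra generated by $M_1$ and $M_2$. So $\Psi([JyJ,P])=0$ for such $y$. By normality and the Cauchy--Schwarz inequality, the maps $y\mapsto\Psi(P\,JyJ)$ and $y\mapsto\Psi(JyJ\,P)$ are continuous on bounded sets, from the $\ast$-strong to the weak topology. Hence $\Psi([JyJ,P])=0$ for all $y\in M$. Taking $y\in Q$, we find that $\Psi(P)$ commutes with $JQJ$. Now apply Proposition \ref{consequences}.
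\end{proof}

\section{Free independence with respect to a prescribed state}\label{free}

Let $\psi$ be a faithful normal state on $M_1$. We say that a subalgebra $B\subset M$ is \emph{$\psi$-free from $M_1$} if $\psi$ extends to a faithful normal state on $M_1\vee B$ for which $M_1$ and $B$ are free. The algebra $M_1\vee B$ is then a free product, but it need not be with expectation in $M$.

\begin{thm}\label{partner}
Assume that $M_1$ is diffuse and that $\varphi$ is not a trace. For every faithful normal state $\psi$ on $M_1$, there is a type $\mathrm{III}$ factor $B\subset M$ with separable predual which is $\psi$-free from $M_1$.
\end{thm}

The proof has three steps. We first find a type III factor which is free from $M_1$ for some state. We then show that it contains a state-preserving copy of any algebra with separable predual. Finally, we use a suitable free Araki--Woods factor to change the state on $M_1$. This last step is in the spirit of Shlyakhtenko's work \cite{Sh97,Sh99} on the free Araki--Woods factor of the regular representation.

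\begin{proof}
\begin{claim}\label{claim1}
There are a faithful normal state $\phi$ on $M$ and a type III factor $B_0\subset M$ such that $M_1$ and $B_0$ are free for $\phi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
Choose a unitary $u\in M_1$ with $\varphi(u^k)=0$ for all $k\neq0$. If $M_1$ is finite, its centralizer is diffuse, and we take $u\in M_1^{\varphi_1}$. The algebras $u^iM_2u^{-i}$, $i\in\Z$, are free copies of $(M_2,\varphi_2)$. For $S\subset\Z$, let $N_S$ be the von Neumann algebra generated by those with $i\in S$.

Let $p\in M_2$ be a nontrivial projection. For $n$ large enough, the distribution of a sum of $n$ free copies of $p$ has no atom \cite[Theorem 7.4]{BV98}. Fix such an $n$. Then $N_S$ contains a unitary in $\ker\varphi$ whenever $|S|\geq n$. Put $I=\{1,\dots,n\}$ and $K=\{2n,3n,4n,\dots\}$, and choose a unitary $w\in N_I$ with $\varphi(w)=0$. By (F1), the subspaces $u^k\cK$ are pairwise orthogonal. Put
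\[\cR=\bigoplus_{k\in K}u^k\cK,\qquad\cX=\C\Omega\oplus\cR.\]
For $i\in I$, let $\mathcal Y_i$ be the span of the words
\[y=b_1u^{i_2-i_1}b_2\cdots u^{i_r-i_{r-1}}b_ru^{-i_r},\]
where $r\geq1$, $b_l\in M_2^\circ$, $i_l\in I$, $i_l\neq i_{l+1}$ and $i_1=i$. We check that $y\cX\subset\cK$ and that
\begin{equation}\label{orth}
\langle y\zeta,y'\zeta'\rangle=\delta_{ii'}\langle y\Omega,y'\Omega\rangle\langle\zeta,\zeta'\rangle\qquad(y\in\mathcal Y_i,\ y'\in\mathcal Y_{i'},\ \zeta,\zeta'\in\cX).
\end{equation}
Let $y$ be a word as above. In the tensor $y\Omega$, all the exponents of $u$ are nonzero and less than $n$, and they determine $i_1,\dots,i_r$. If $k\in K$ and $\eta\in\cK$, then
\[yu^k\eta=b_1\Omega\otimes u^{i_2-i_1}\Omega\otimes\dots\otimes b_r\Omega\otimes u^{k-i_r}\Omega\otimes\eta.\]
Here $k-i_r$ is the first exponent which is at least $n$. It determines both $k$ and $i_r$, and the earlier exponents then determine $i_1,\dots,i_{r-1}$. Since the vectors $u^m\Omega$ are orthonormal, \eqref{orth} follows.

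Let $x=\sum_{i\in I}u^iy_i$ with $y_i\in\mathcal Y_i$. By (F1) and \eqref{orth}, for $a\in M_1$ and $\zeta,\zeta'\in\cX$ we have
\[\langle ax\zeta,x\zeta'\rangle=\sum_{i\in I}\|Pu^{-i}x\Omega\|^2\,\varphi(u^{-i}au^i)\,\langle\zeta,\zeta'\rangle.\]
The unitary $w$ is a strong limit of such elements $x$. Put $\phi=\varphi(w^*\cdot w)$ and $\lambda_i=\|Pu^{-i}w\Omega\|^2$. Passing to the limit, we obtain
\[\phi(a)=\sum_{i\in I}\lambda_i\varphi(u^{-i}au^i),\qquad\langle w^*aw\zeta,\zeta'\rangle=\phi(a)\langle\zeta,\zeta'\rangle.\]
Thus the centered elements of $w^*M_1w$ map $\cX$ into $\cX^\perp$. By (F2), $u^kM_2^\circ u^{-k}$ maps $(u^k\cK)^\perp$ into $u^k\cK$. So alternating products of such elements, with indices in $K$, map $\cR^\perp$ into $\cR$. By Lemma \ref{pingpong}, $w^*M_1w$ and $N_K$ are free for $\varphi$. Equivalently, $M_1$ and $wN_Kw^*$ are free for $\phi$.

Choose $S\subset K$ with $|S|=n$, an index $k\in K\setminus S$, and a unitary $g\in wN_Sw^*$ with $\phi(g)=0$. Then $M_1$, $gM_1g^*$ and $wN_{\{k\}}w^*$ are free for $\phi$. The last two generate a copy $B_0$ of $(M_1,\phi|_{M_1})\ast(M_2,\varphi_2)$. If $M_1$ is finite, then $\phi|_{M_1}=\varphi_1$ by the choice of $u$. If not, $\phi|_{M_1}$ cannot be a trace. In both cases, one of $\phi|_{M_1}$ and $\varphi_2$ is not a trace. So $B_0$ is a type III factor by Ueda's theorem.
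\end{proof}

\begin{claim}\label{claim2}
For every von Neumann algebra $N$ with separable predual and every faithful normal state $\chi$ on $N$, there is a unital normal embedding $\pi:N\to B_0$ with $\phi\circ\pi=\chi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
The factor $B_0$ contains a unital copy of $\B(\ell^2)$, on which $\phi$ has a diagonal density. It therefore suffices to find an orthonormal basis of $\cH=\rL^2(N)\otimes\ell^2$ all of whose vectors implement $\chi$ on $N\otimes1$.

Let $\cH_0$ be the linear span of the spaces $N'\xi_\chi\otimes\delta_j$. It is dense, and the vector functional $\omega_\zeta$ of each $\zeta\in\cH_0$ is dominated by a multiple of $\chi$. Suppose that $e_1,\dots,e_r\in\cH_0$ are orthonormal and implement $\chi$. Let $\zeta_0\in\cH_0$ be a unit vector orthogonal to them, and choose $m\geq2$ with $\omega_{\zeta_0}\leq m\chi$. The state $(m\chi-\omega_{\zeta_0})/(m-1)$ is dominated by $2\chi$, so it is implemented by some $\xi\in N'\xi_\chi$. For $1\leq l<m$, put $\zeta_l=\xi\otimes\delta_{j_l}$, where the $j_l$ are distinct and do not occur in $e_1,\dots,e_r,\zeta_0$. The vectors
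\[m^{-1/2}\sum_{l=0}^{m-1}\exp(2\pi\mathrm ikl/m)\,\zeta_l\qquad(0\leq k<m)\]
belong to $\cH_0$, are orthonormal and orthogonal to the $e_i$, and implement $\chi$. Their span contains $\zeta_0$. Repeating this along a dense sequence in $\cH_0$ produces the basis.
\end{proof}

From now on, we restrict $\phi$ to $M_1$.

\begin{claim}\label{claim3}
There are a norm continuous map $\R\to M_1:r\mapsto a_r$ and $\kappa>0$ such that
\[\int_\R a_ra_r^*\,dr=1,\qquad\int_\R e^r\phi(a_r^*xa_r)\,dr=\kappa\psi(x)\quad(x\in M_1),\]
where the first integral converges strongly.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
Let $u_t=[D\psi:D\phi]_t$ be the Connes cocycle and $\Delta=\Delta_{\psi,\phi}$ the relative modular operator. Recall that $u_t\xi_\phi=\Delta^{\mathrm it}\xi_\phi$, that $\Delta^{1/2}\xi_\phi=\xi_\psi$, and that $\Delta^{\mathrm it}$ implements $\sigma_t^\psi$. Let $g$ be a Gaussian function with $2\pi\|g\|_2^2=1$, and put
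\[a_r=\int_\R g(t)e^{-\mathrm irt}u_t\,dt.\]
Plancherel's formula gives $\int\|a_r^*\zeta\|^2\,dr=\|\zeta\|^2$ for every vector $\zeta$, which is the first identity.

Put $G(s)=\int g(t)e^{\mathrm ist}\,dt$ and $G_1(s)=e^{-s/2}G(s)$. Write $G_1(s)=\int g_1(t)e^{\mathrm ist}\,dt$ with $g_1$ in the Schwartz class. Then
\[e^{r/2}a_r\xi_\phi=e^{r/2}G(\log\Delta-r)\xi_\phi=G_1(\log\Delta-r)\xi_\psi=\int_\R g_1(t)e^{-\mathrm irt}\Delta^{\mathrm it}\xi_\psi\,dt.\]
Each vector $\Delta^{\mathrm it}\xi_\psi$ implements $\psi$. So Plancherel's formula gives the second identity, with $\kappa=2\pi\|g_1\|_2^2$.
\end{proof}

We can now finish the proof of Theorem \ref{partner}. Let $H=\rL^2(\R^2)\oplus\rL^2(\R^2)$, and denote by $(r,s)$ the coordinates on $\R^2$. Let $\ell(h)$, $h\in H$, be the creation operators on the full Fock space of $H$. For $f$ bounded with compact support, put
\[c(f)=\ell(e^{r/2}f\oplus0)+\tfrac12\,\ell(0\oplus e^{s/2}\overline f)^*.\]
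These operators generate the free Araki--Woods algebra $\Gamma$ of the standard real subspace $\{h\oplus\frac12e^{(s-r)/2}\overline h\}\subset H$. Its vacuum state $\chi$ is faithful \cite{Sh97}. By Claims \ref{claim1} and \ref{claim2}, $M$ contains a copy of $\widetilde M=(M_1,\phi)\ast(\Gamma,\chi)$ whose first factor is the given $M_1$. It suffices to find $B$ inside $\widetilde M$.

The operators $\ell(h)$ act on the free product Hilbert space $\rL^2(\widetilde M)$, where they satisfy
\[\ell(h)^*x\,\ell(h')=\langle h',h\rangle\phi(x)\quad(x\in M_1),\qquad\ell(h)^*\rL^2(M_1)=0.\]
Let $\alpha=\sum_j\alpha_j1_{I_j}$ be an $M_1$-valued step function, where the $I_j$ are finitely many disjoint bounded intervals. Put
\begin{align*}
L_1(\alpha)&=\sum_{j,k}\alpha_j\,\ell(e^{r/2}1_{I_j\times I_k}\oplus0)\,\alpha_k^*,\\
L_2(\alpha)&=\sum_{j,k}\alpha_k\,\ell(0\oplus e^{s/2}1_{I_j\times I_k})\,\alpha_j^*.
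\end{align*}
Then $L_1(\alpha)+\frac12L_2(\alpha)^*=\sum_{j,k}\alpha_jc(1_{I_j\times I_k})\alpha_k^*$ belongs to $\widetilde M$. For two step functions $\alpha,\beta$ and $x\in M_1$, we have
\[L_i(\alpha)^*xL_j(\beta)=\delta_{ij}\Big(\int e^r\phi(\alpha(r)^*x\beta(r))\,dr\Big)\int\alpha(r)\beta(r)^*\,dr.\]
Choose step functions $\alpha^{(n)}$ supported in $[-n,n]$, with $\|\alpha^{(n)}(r)-a_r\|\leq e^{-n}$ on that interval. By Claim \ref{claim3}, the operators $L_i(\alpha^{(m)})^*xL_j(\alpha^{(n)})$ are bounded uniformly in $m,n$, and tend weakly to $\delta_{ij}\kappa\psi(x)$ as $m,n\to\infty$. Taking $x=1$, we see that $\kappa^{-1/2}L_i(\alpha^{(n)})$ converges strongly to an operator $L_i$. We get
\[L_i^*xL_j=\delta_{ij}\psi(x),\qquad L_i^*\rL^2(M_1)=0,\qquad c:=L_1+\tfrac12L_2^*\in\widetilde M.\]

The vector $\xi_\psi\in\rL^2(M_1)$ implements a faithful normal state on $\widetilde M$ which extends $\psi$. Apply Lemma \ref{pingpong} to this vector, with $\cR$ the sum of the ranges of $L_1$ and $L_2$. The $\ast$-algebra generated by $L_1$ and $L_2$ is spanned by $1$ and by the nonempty words $L_{i_1}\cdots L_{i_p}L_{j_1}^*\cdots L_{j_q}^*$. These words are centered and map $\cR^\perp$ into $\cR$. The centered elements of $M_1$ map $\C\xi_\psi\oplus\cR$ into its orthogonal complement, by the relations above. So the von Neumann algebra $B$ generated by $c$ is $\psi$-free from $M_1$. Moreover, $L_1$ and $L_2$ have the $\ast$-distribution of two orthogonal creation operators. Hence $c$ is a generalized circular element, and $B$ is a free Araki--Woods factor of type $\mathrm{III}_{1/4}$ \cite{Sh97}.
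\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{corB}}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i)$\Rightarrow$(iii). This is Proposition \ref{consequences} with $h=1$.

(i)$\Rightarrow$(iv). Put $C=Q'\cap M$. By Proposition \ref{consequences}, we have $C\subset M_1$. The set $\{a\in M_1:Qa\subset M_1\}$ is a weakly closed right ideal of $M_1$, so it equals $zM_1$ for some projection $z\in M_1$. This set is stable under left multiplication by $Q$ and by $C$. Hence $z$ commutes with $Q$ and $C$. Thus $z\in\cZ(C)$ and $Qz\subset zM_1z$.

Let $p\in\cZ(Qz^\perp)\subset C$ be a projection such that $Qp$ is amenable, and put $p'=JpJ$. The algebra $p'\langle M,Q\rangle p'$ is the commutant of $JQpJ$ on $p'\rL^2(M)$, so it is injective. Let $\Phi$ be a conditional expectation from $\B(p'\rL^2(M))$ onto it. Proposition \ref{consequences} applies to $\Psi(T)=\Phi(p'Tp')$ and gives $Qp\subset M_1$. Hence $p\leq z$, that is, $p=0$.

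Let $x\in Q'\cap M^\omega$ with $E_M(x)=0$. By Proposition \ref{central}, $E_M(x^*x)\in zM_1$. Since $E_M$ is faithful, $xz^\perp=0$. The same argument applied to $x^*$ gives $z^\perp x=0$. As $E_M(Q'\cap M^\omega)=C$, we conclude that $z$ is central in $Q'\cap M^\omega$ and that $(Q'\cap M^\omega)z^\perp=Cz^\perp$.

For $y\in Q$, the element $y-E(y)$ commutes with $C$. It therefore defines a $C$-$M_1$-bimodular map $\rL^2(M_1)\to\rL^2(M)\ominus\rL^2(M_1)$. The common kernel of these maps is $z\rL^2(M_1)$, by the definition of $z$. So (F1) shows that $z^\perp\rL^2(M_1)$ embeds into a multiple of the coarse $C$-$M_1$-bimodule. Cutting by $z^\perp$ on the right, we see that $Cz^\perp\subset z^\perp M_1z^\perp$ is split.

(iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii). Let $w$ be a unitary in $A'\cap M$, and let $Q$ be generated by $A$ and $w$. Any pointwise weak cluster point of the maps $\frac1n\sum_{k=1}^n\Ad(Jw^kJ)$ sends $\langle M,M_1\rangle$ into $\langle M,Q\rangle$ and fixes $M$ pointwise. So (iii) implies that $w\in M_1$. Under (iv), we have $wz\in M_1$ because $w\in Q$, and $wz^\perp\in M_1$ because $w\in Q'\cap M$.

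(ii)$\Rightarrow$(i). Let $W=(w_i)$ be a nonzero $A$-column with entries in $M_1$, and let $0\neq y\in M_2^\circ$. The element $x=W^*(1\otimes y)W=\sum_iw_i^*yw_i$ belongs to $A'\cap M$. We have
\[x\Omega=\sum_iw_i^*\Omega\otimes y\Omega\otimes w_i\Omega\in\rL^2(M_1)\otimes\C y\Omega\otimes\rL^2(M_1),\]
and this subspace is orthogonal to $\rL^2(M_1)$. For $b\in JM_1J$, the inner product of $x\Omega$ with $b\Omega\otimes y\Omega\otimes b^*\Omega$ equals $\|y\Omega\|^2\sum_i|\langle w_i\Omega,b^*\Omega\rangle|^2$. This is nonzero for some $b$. Hence $x\notin M_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Apply Theorem \ref{thmA} with $A=Q\cap M_1$, and suppose that $z\neq1$. Then $Q$ is not amenable. Moreover, there is a nonzero $(Q'\cap M^\omega)z^\perp$-column with entries in $z^\perp M_1z^\perp$. Since $z$ is central in $Q'\cap M^\omega$, this is also a $(Q'\cap M^\omega)$-column with entries in $M^\omega$. So $Q'\cap M^\omega\subset M^\omega$ is not nowhere split.

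(2) By Proposition \ref{split}, we can apply Theorem \ref{thmA} with $A=M_1$. We get $Q'\cap M=\cZ(Q)\subset\cZ(M_1)$. The inclusion $\cZ(Q)z^\perp\subset M_1z^\perp$ is split, and it is with expectation since it is central. Hence $\cZ(Q)z^\perp$ is atomic. Take $z_0=z$, and let the $z_n$, $n\geq1$, be its minimal projections.
\end{proof}

\begin{rem}\label{example}
Let $M_1$ be a type III factor. Write $M_1=\B(\ell^2)\ovt N$ and $M=\B(\ell^2)\ovt\widetilde N$, with $N\subsetneq\widetilde N$. Let $D\subset\B(\ell^2)$ be a diffuse masa and put $Q=D\ovt\widetilde N$. Then $Q\cap M_1$ contains $1\otimes N$, which is diffuse and with expectation, so $Q\cap M_1\subset M_1$ is nowhere split. The algebra $Q'\cap M^\omega$ is diffuse, since its center contains $D$. Nevertheless $Q\not\subset M_1$.
\end{rem}

\subsection{Proofs of Theorem \ref{thmC} and Corollary \ref{corD}}

Let $\mathbf M_2$ be the algebra of $2\times2$ matrices, with its normalized trace $\tau$.

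\begin{lem}\label{hide}
Let $N$ be of type $\mathrm{III}$, $\psi$ a faithful normal state on $N$ and $F\subset N$ an atomic subalgebra. For every finite set $X\subset N$ and every $\varepsilon>0$, there is a unital normal embedding $\rho:N\otimes\mathbf M_2\to N$ such that
\begin{itemize}
\item $\rho(f\otimes1)=f$ for all $f\in F$,
\item $\|\rho(x\otimes1)-x\|_\psi^\sharp\leq\varepsilon$ for all $x\in X$, and
\item $\|\psi\circ\rho-\psi\otimes\tau\|\leq\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
The algebra $F'\cap N$ is a direct product of corners of $N$, so it is of type III. Working in $F'\cap N$, choose a projection $q\sim1$ with $\psi(q)$ small, and write $q=q_1+\dots+q_4$ with $q_i\sim q$. Put $t_1=1-q+v$, where $v^*v=q$ and $vv^*=q_1$. For $i=2,3,4$, let $t_i$ be an isometry with range $q_i$. Then $\rho(x\otimes e_{ij})=t_ixt_j^*$ defines an isomorphism $N\otimes\B(\C^4)\to N$ with $\rho(f\otimes1)=f$ for $f\in F$.

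As $\psi(q)\to0$, we have $t_1\to1$ $\ast$-strongly and $t_i^*\to0$ strongly for $i\geq2$. It follows that $\rho(x\otimes1)\to x$ $\ast$-strongly. It also follows that $\psi\circ\rho\to\psi\otimes\omega_1$ in norm, where $\omega_1$ is the state given by the first basis vector. Identify $\C^4$ with $\rL^2(\mathbf M_2,\tau)$ so that this vector is the trace vector, and restrict $\rho$ to $N\otimes\mathbf M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\psi$ and $(F_n)_{n\geq1}$ as in Proposition \ref{filtration} for $M_1$, and put $F_0=\C$. Let $B$ be given by Theorem \ref{partner}. We work in $\mathcal M=M_1\vee B$, which has separable predual, and still denote its free product state by $\psi$. Let $E_n:\mathcal M\to F_n$ be the $\psi$-preserving expectation.

Call a von Neumann algebra $F_n\subset N\subset\mathcal M$ \emph{$n$-admissible} if it is of type III and free from $M_1$ over $F_n$ with respect to $E_n$. Then $M_1\vee N=M_1\ast_{F_n}N$, and the following hold.
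\begin{itemize}
\item[(a)] There is a $\psi$-preserving expectation $M_1\vee N\to N$.
\item[(b)] $F_{n+1}\vee N$ is $(n+1)$-admissible.
\item[(c)] $M_1\cap N'\subset F_n$.
\end{itemize}
Item (a) and the freeness in (b) are standard properties of amalgamated free products; see for instance \cite[Section 1]{GGKLN26}. The algebra $F_{n+1}\vee N$ is of type III because it contains $N$ with expectation \cite{To59}. To see (c), note that for each minimal central projection $p$ of $F_n$, the diffuse algebra $(F_n'\cap N)p$ contains a unitary in $\ker\psi$. Their sum is a unitary $w\in F_n'\cap N$ with $E_n(w)=0$. If $y\in M_1\cap N'$, then $y^\circ=y-E_n(y)$ commutes with $w$. By freeness, $\psi(y^{\circ*}y^\circ)=\psi(y^{\circ*}w^*y^\circ w)=0$.

\smallskip\noindent\emph{The construction.} Fix two anticommuting selfadjoint unitaries $\sigma_1,\sigma_2\in\mathbf M_2$ and a norm dense sequence $(\phi_k)$ in $(M_1)_*$. We construct by induction $n$-admissible algebras $N_n$ with $M_1\cap N_n'=\C$, finite sets $X_n\subset\Ball(N_n)$ and numbers $\varepsilon_{n+1}>0$. Start with $N_0=B$, $\varepsilon_1=1/4$ and $X_0=\{b\}$, where $b\in B$ is a unitary with $\psi(b)=0$.

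Given $N_{n-1}$, $X_{n-1}$ and $\varepsilon_n$, apply Lemma \ref{hide} to $F_n\subset F_n\vee N_{n-1}$, with $X_{n-1}$ and $\varepsilon_n$. Let $\rho_n$ be the resulting embedding and $N_n$ its range, and put $\theta_n(x)=\rho_n(x\otimes1)$. Since $F_n\subset N_n\subset F_n\vee N_{n-1}$, the algebra $N_n$ is $n$-admissible by (b). If $y\in M_1\cap N_n'$, then $y\in F_n$ by (c). So $y=\theta_n(y)$ commutes with $\theta_n(N_{n-1})$. Hence $y$ commutes with $N_{n-1}$ and is a scalar.

The set
\[Z_n=\Big\{y\in\Ball(\cZ(M_1)):\max_{k\leq n}|\phi_k(y-\psi(y)1)|\geq1/n\Big\}\]
is weakly compact and does not meet $N_n'$. For fixed $x$, the function $y\mapsto\|[x,y]\|_\psi$ is weakly lower semicontinuous. So there are a finite set $X_n\subset\Ball(N_n)$ and a number $0<\varepsilon_{n+1}\leq\varepsilon_n/2$ such that
\begin{equation}\label{detect}
\max_{x\in X_n}\|[x,y]\|_\psi>4\varepsilon_{n+1}\qquad(y\in Z_n).
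\end{equation}
We enlarge $X_n$ so that it contains $\theta_n(X_{n-1})$ and the elements $s_{n,i}=\rho_n(1\otimes\sigma_i)$, $i=1,2$. This completes the induction.

For $x\in X_n$, the bounded sequence $(\theta_m\circ\dots\circ\theta_{n+1}(x))_{m>n}$ converges $\ast$-strongly to an element $\widetilde x$, and
\begin{equation}\label{close}
\|\widetilde x-x\|_\psi^\sharp\leq\sum_{m>n}\varepsilon_m\leq2\varepsilon_{n+1}.
\end{equation}
Let $Q$ be the von Neumann algebra generated by $M_1$ and all these limits. The algebras $M_1\vee N_n$ decrease, so each of them contains $Q$.

\smallskip\noindent\emph{$Q$ is a factor different from $M_1$.} By freeness, $b$ is at $\|\cdot\|_\psi$-distance $1$ from $M_1$. So \eqref{close} shows that $\widetilde b\notin M_1$. Next, let $y\in\Ball(\cZ(Q))$. By Corollary \ref{corB}, $y\in\cZ(M_1)$, and so $y$ is in the centralizer of $\psi$. For $x\in X_n$, we get
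\[\|[x,y]\|_\psi=\|[x-\widetilde x,y]\|_\psi\leq4\varepsilon_{n+1}.\]
By \eqref{detect}, $y$ belongs to none of the sets $Z_n$. Hence $y$ is a scalar.

\smallskip\noindent\emph{$Q$ is McDuff.} The limits $\widetilde s_{n,1}$ and $\widetilde s_{n,2}$ are anticommuting selfadjoint unitaries in $Q$. It suffices to show that they form centralizing sequences. The element $1\otimes\sigma_i$ is in the centralizer of $\psi\otimes\tau$. So $|\psi([x,s_{n,i}])|\leq2\varepsilon_n$ for all $x\in\Ball(N_n)$. By (a), the same estimate holds on $\Ball(M_1\vee N_n)$, and in particular on $\Ball(Q)$. Using \eqref{close}, we obtain
\[\sup_{x\in\Ball(Q)}|\psi([x,\widetilde s_{n,i}])|\leq2\varepsilon_n+4\varepsilon_{n+1}\longrightarrow0.\]
Moreover, $s_{n,i}$ commutes with $F_n$ and with $\theta_n(X_{n-1})$, and the maps $\theta_m$, $m>n$, fix $F_n$ pointwise. Hence $\widetilde s_{n,i}$ commutes with $F_n$ and with $\widetilde x$ for all $x\in X_j$, $j<n$. So every element $a$ of a weakly dense $\ast$-subalgebra of $Q$ commutes with $\widetilde s_{n,i}$ for large $n$. The corresponding functionals $\psi(\,\cdot\,a)$ are norm dense in $Q_*$. Therefore $(\widetilde s_{n,i})_n$ is centralizing.
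\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Assume (1), and let $M_1\subset Q\subset M$. We show that $Q'\cap Q^\omega$ is naturally contained in $Q'\cap M^\omega$. This is clear if $\varphi$ is a trace, so assume that $M_1$ has no amenable summand.

Let $(x_n)^\omega\in Q'\cap Q^\omega$, and put $y_n=x_n-E(x_n)$. The formula $Y\zeta=(y_n\zeta)_\omega$ defines a bounded $M_1$-bimodular map from $\rL^2(M_1)$ to the Hilbert space ultrapower of $\rL^2(M)\ominus\rL^2(M_1)$. Let $p\in\cZ(M_1)$ be the support of $Y^*Y$. By (F1), the representation of $M_1\odot JM_1J$ on $p\rL^2(M_1)$ is continuous for the minimal tensor norm. So $M_1p$ is amenable \cite{EL77}, and $p=0$. Thus $y_n\to0$ strongly along $\omega$, and the same holds for $y_n^*$. Since $M_1\subset Q$ is with expectation, this shows that $Q'\cap Q^\omega=Q'\cap M_1^\omega$, which is a subalgebra of $Q'\cap M^\omega$.

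In both cases, Corollary \ref{corB} gives $(Q'\cap Q^\omega)z_n=\C z_n$ for all $n\geq1$. This proves (2). It also shows that $Q$ can have property Gamma only if $z_0=1$, which proves (3).

Now assume that (1) fails, and let $p\in\cZ(M_1)$ be a nonzero projection such that $M_1p$ is amenable. By Ueda's theorem, $pMp$ is of type III. By \cite[Lemma 2.2]{Ue11}, it is the free product of $M_1p$ with another algebra. That algebra is different from $\C$, since $pyp\notin M_1$ for $0\neq y\in M_2^\circ$. Theorem \ref{thmC} provides a McDuff factor $M_1p\subsetneq Q_0\subset pMp$. Put $Q=Q_0\oplus M_1p^\perp$. Then $Q_0$ is one of the factors $Qz_n$, $n\geq1$, and it is not full. If $M_1$ has property Gamma, then so does $Q$. Hence (2) and (3) both fail.
\end{proof}

\end{document}
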